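\documentclass[journal,onecolumn,romanappendices]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\fc}{f_{\mathrm c}}
\newcommand{\Na}{N_{\mathrm a}}
\newcommand{\NL}{\mathcal{N}_{\mathrm L}}
\newcommand{\psid}{\psi_{\mathrm d}}
\newcommand{\trms}{t_{\mathrm{rms}}}
\newcommand{\Je}{\mathbf{J}_{\mathrm e}}
\newcommand{\Jr}{\mathbf{J}_{\mathrm r}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\g}{\mathbf{g}}

\begin{document}
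\title{Performance Limits of Array Localization\\from a Variance Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An agent with an antenna array can locate itself from the modulated waveforms of anchor nodes. Han, Shen, Zhang, Win, and Meng showed that, when the carrier phases are unknown, the localization information splits into a distance part, set by the baseband bandwidth, and a direction part, set by the array aperture and the Doppler shift. This paper derives their static and dynamic formulae from one identity: the information in a direct path is the variance of the change in path length times the complex instantaneous frequency of the signal. For a static agent the two factors are independent, and the formula follows in one line. For a moving agent it follows from the triangle inequality and Parseval's identity, with a two-sided error bound whose constant is $1$ instead of $3.17$ when the reference is centered. We also show that the published extension to multipath, through a scalar path-overlap coefficient, is false as stated, and we prove exact replacements.
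\end{abstract}

\section{Introduction}
\IEEEPARstart{W}{ireless} networks can supply position information where satellite navigation is unreliable. An agent measures the signals of anchors at known positions, and the Cram\'er--Rao bound limits the accuracy of any unbiased estimate that it forms. The bound is the inverse of the equivalent Fisher information matrix (EFIM), which is the information on the position that remains once the channel parameters are eliminated. Shen and Win determined the EFIM for wideband signals \cite{SheWin10}.

Modulated signals also carry an unknown carrier phase. For this setting, Han, Shen, Zhang, Win, and Meng found the EFIM of an arbitrary planar array in the far field, both at rest \cite[Thm.~2]{Han16} and in motion \cite[Thm.~4]{Han16}. These are the main results of \cite{Han16}. The proof passes to a complex signal model, imports \cite[Thm.~1]{SheWin10}, computes the entries of the Fisher information matrix (FIM), and forms a Schur complement. For a moving agent, the resulting terms are then estimated one at a time with the Cauchy--Schwarz inequality and the uncertainty principle.

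Related formulae are known in other models. Dogand\v{z}i\'c and Nehorai treated range, velocity, and direction in a narrowband model, where the array enters through its moments of inertia \cite{DogNeh01}. Wymeersch gave a short entrywise derivation for a static uniform linear array, a symmetric spectrum, and a narrowband model \cite{Wym19}. Kakkavas \emph{et al.} obtained asymptotic formulae with Doppler shifts for multicarrier systems with many antennas and a large bandwidth \cite{Kak19}. Overlapping paths in large arrays were studied in \cite{WanWuShe19}.

In this paper, we obtain the formulae of \cite{Han16} without computing any entry of the FIM. An unknown amplitude and phase together subtract an arbitrary complex constant from the logarithmic derivative of the waveform, and minimizing a mean square over a constant gives a variance. The ingredients are classical: elimination of nuisance parameters by projection \cite{SchMcW93}, the treatment of $|s|^2$ as a probability density and of $s'/s$ as a local frequency \cite{Gab46,Coh95}, and the variance of a product of independent variables \cite{Goo60}. Centered moments appear in the same way in radar accuracy bounds \cite{Van71} and in the metric on quantum states \cite{ProVal80}. What we add is the following.
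\begin{itemize}
\item We express the information in a direct path as a single variance, for any array, spectrum, and constant velocity. The \emph{static} EFIM follows at once, with known or unknown orientation.
\item We derive the \emph{dynamic} EFIM and its narrowband form from one inequality, which also covers unknown orientation and velocity.
\item We settle the \emph{multipath} clause of the two theorems. The computations in \cite{Han16} are for one path per anchor, and multipath is then said to multiply each anchor's term by a scalar $1-\chi_j\in[0,1]$. We do not prove that clause, because it is false. We give a counterexample and prove corrected statements.
\end{itemize}

Section~\ref{sec:model} sets up the model and states the variance identity. Sections~\ref{sec:static} and~\ref{sec:dynamic} treat static and moving agents, Section~\ref{sec:multi} treats multipath, and Section~\ref{sec:concl} concludes. Appendix~\ref{app:main} contains the whole derivation of the two main formulae. No result of \cite{Han16} or \cite{SheWin10} is used.

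\emph{Notation:} The imaginary unit is $\ii$, and $\|\cdot\|$ is the Euclidean or $L^2$ norm. We write $\q(\phi)=[\cos\phi\ \ \sin\phi]^\T$, $\g(\mathbf a)=\mathbf a\mathbf a^\T$, and $\Jr(\phi)=\g(\q(\phi))$. The relation $\mathbf A\preceq\mathbf B$ means that $\mathbf B-\mathbf A$ is positive semi-definite. For complex random variables, $\Cov(X,Y)=\E[(X-\E X)^*(Y-\E Y)]$ and
\begin{equation}\label{eq:var}
\sigma(X)^2=\Var X=\Cov(X,X)=\min_{w\in\mathbb C}\E|X-w|^2 .
\end{equation}
A dot denotes the derivative along a given direction in parameter space, which we call a variation.

\section{System Model}\label{sec:model}
We use the model of \cite{Han16}. As in the computations there, the observation interval is taken to contain the whole signal, so all integrals are over $\mathbb R$.

\subsection{Static Scenario}
The array has reference point $\p\in\mathbb R^2$ and orientation $\psi$. Its antennas lie at $\p+d_k\q(\psi+\psi_k)$, $1\le k\le\Na$. Anchor $j$ lies at $\p_j$, and we write
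\[
\p-\p_j=D_j\q_j,\qquad D_j>0,\qquad \q_j=\q(\phi_j),\qquad \n_j=\q(\phi_j+\pi/2).
\]
Each anchor sends a known signal $s(t)=s_0(t)e^{\ii2\pi\fc t}$ of energy $\mathcal E\in(0,\infty)$. The Fourier transform $S_0$ of $s_0$ vanishes outside $[-B,B]$, where $B\le\fc$. From anchor $j$, antenna $k$ receives $\sqrt2\,\Re\mu_{jk}(t)$ in independent white Gaussian noise of two-sided density $N_0/2$, where
\begin{align}
\mu_{jk}(t)&=\sum_{l=1}^{L_j}\alpha_j^{(l)}e^{\ii\xi_j}\,s\big(t-\tau_{jk}^{(l)}\big),\label{eq:mean}\\
c\,\tau_{jk}^{(l)}&=D_j+b_j^{(l)}-d_k\cos\big(\phi_j+\gamma_j^{(l)}-\psi-\psi_k\big).\label{eq:delay}
\end{align}
Here $c$ is the propagation speed. The phase $\xi_j$, the real amplitudes $\alpha_j^{(l)}\neq0$, the range biases $b_j^{(l)}$, and the angle biases $\gamma_j^{(l)}$ are unknown. The exception is the first path of a line-of-sight (LOS) anchor $j\in\NL$. This is the \emph{direct path}, and its biases are known to be zero. All other anchors are non-line-of-sight (NLOS).

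\subsection{Dynamic Scenario}
The agent now moves with speed $v<c$ in direction $\psid$, and $\p$ is its position at a reference time $t_0$. In terms of the emission time $u=t-\tau_{jk}^{(1)}(t)$, the delay of a direct path in \cite{Han16} is given by
\begin{equation}\label{eq:emit}
c\,(t-u)=D_j-d_k\cos(\phi_j-\psi-\psi_k)-(u-t_0)\,v\cos(\phi_j-\psid).
\end{equation}
For the other paths, $(D_j,\phi_j)$ is replaced by $(D_j+b_j^{(l)},\phi_j+\gamma_j^{(l)})$. The static scenario is the case in which $v=0$ is known.

In the dynamic scenario we require $ts_0(t)\in L^2$. The transform of $ts_0$ is $\ii S_0'/2\pi$, so $ts_0$ is also bandlimited to $[-B,B]$. Hence $ts_0'=(ts_0)'-s_0\in L^2$.

\subsection{Location Estimation and Error Bounds}
Let $\bm\eta$ consist of $\p$ and those of $\psi,\psid,v$ that are unknown. Known parameters have zero variation, and we put $\x=\dot\p$. In white Gaussian noise, the quadratic form of the FIM is $2/N_0$ times the energy of the variation of the noiseless waveforms \cite{Van68}. The EFIM $\Je$ of $\bm\eta$ is a Schur complement of the FIM, so its quadratic form is the minimum of that of the FIM over the variations of the channel parameters. Therefore
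\begin{equation}\label{eq:min}
\dot{\bm\eta}^\T\Je\,\dot{\bm\eta}=\sum_jQ_j,\qquad
Q_j=\frac{2}{N_0}\min\sum_{k}\|\dot\mu_{jk}\|^2,
\end{equation}
where each minimum is over the variations of the channel parameters of anchor $j$.

In \eqref{eq:min} we have used $\|\sqrt2\,\Re\dot\mu_{jk}\|^2=\|\dot\mu_{jk}\|^2+\Re\int\dot\mu_{jk}^2$. The last integral vanishes by Parseval's identity. Indeed, $\dot\mu_{jk}$ is a linear combination of terms $s(u)$, $s'(u)$, $us'(u)$, each with $u$ increasing and affine in $t$, so it has no negative frequencies.

For an NLOS anchor, the choice $\dot b_j^{(l)}=-\dot D_j$, $\dot\gamma_j^{(l)}=\dot\psi-\dot\phi_j$ leaves every delay unchanged, provided that the agent is static or that $\psi,\psid,v$ are known. In these cases $Q_j=0$.

\subsection{Information as a Variance}
\begin{definition}[Random Antenna, Time, and Frequency]
Let $K$ be uniform on $\{1,\dots,\Na\}$, and let $T$ be independent of $K$ with density $|s_0|^2/\mathcal E$. The complex instantaneous frequency is
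\[
Z=\frac{s'(T)}{\ii2\pi s(T)}=\fc+F,\qquad F=\frac{s_0'(T)}{\ii2\pi s_0(T)} .
\]
\end{definition}

The zeros of the bandlimited function $s_0$ are isolated, so $Z$ is defined almost surely. The parameters of \cite{Han16} are moments of these variables. By Parseval's identity, the effective baseband bandwidth $\beta$ and the baseband-carrier correlation $\gamma$ satisfy
\[
\beta^2\triangleq\frac1{\mathcal E}\int f^2|S_0|^2df=\E|F|^2,\qquad
\gamma\beta\triangleq\frac1{\mathcal E}\int f|S_0|^2df=\E F .
\]
Thus
\begin{equation}\label{eq:Zmom}
\E Z=\fc+\gamma\beta,\qquad \Var Z=(1-\gamma^2)\beta^2 .
\end{equation}
The root mean squared duration is $\trms=\sigma(T)$.\footnote{The double integral that defines $\trms$ in \cite{Han16} equals $\Var T$, so a square root is missing there.} The visual angle and its angular speed are
\[
\theta_{jk}=\frac{d_k\sin(\phi_j-\psi-\psi_k)}{D_j},\qquad \omega_j=\frac{v\sin(\psid-\phi_j)}{D_j}.
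\]
The squared array aperture function $G$ is determined by
\begin{equation}\label{eq:G}
\frac{G(\phi_j-\psi)}{D_j^2}=\frac1{\Na^2}\sum_{k<m}(\theta_{jk}-\theta_{jm})^2=\Var\theta_{jK}.
\end{equation}
Finally, we set
\[
\lambda_j=\frac{8\pi^2|\alpha_j^{(1)}|^2\mathcal E}{c^2N_0},\qquad
\delta_j=\frac vc\cos(\phi_j-\psid),\qquad
\Lambda_j=\frac{\Na\lambda_j}{1-\delta_j}.
\]

\begin{proposition}[Variance Identity]\label{prop:var}
For a LOS anchor with a single path,
\begin{equation}\label{eq:identity}
Q_j=\Lambda_j\Var(H_jZ),\qquad H_j=\q_j^\T\x+\theta_{jK}\,y_j-(T-t_0)\,z_j,
\end{equation}
where $y_j=\n_j^\T\x-D_j\dot\psi$ and $z_j=\omega_j(\n_j^\T\x-D_j\dot\psid)+\dot v\cos(\phi_j-\psid)$.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{pf:var}.
\end{IEEEproof}

The variable $H_j$ is the variation of the path length at antenna $K$ and emission time $T$.

\section{Localization Accuracy in the Static Scenario}\label{sec:static}
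In this section and the next, each LOS anchor has a single path. NLOS anchors may have any number of paths.

\begin{theorem}[Static EFIM]\label{thm:static}
If the orientation is known, then
\begin{equation}\label{eq:static}
\Je=\sum_{j\in\NL}\lambda_j\bigg[(1-\gamma^2)\beta^2\sum_{k=1}^{\Na}\g(\q_j+\theta_{jk}\n_j)
+\frac{\Na(\fc+\gamma\beta)^2G(\phi_j-\psi)}{D_j^2}\,\g(\n_j)\bigg].
\end{equation}
If it is unknown, the EFIM of $(\p,\psi)$ is obtained from \eqref{eq:static} by appending the third entries $-D_j\theta_{jk}$ and $-D_j$ to the vectors $\q_j+\theta_{jk}\n_j$ and $\n_j$, respectively.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{pf:static}.
\end{IEEEproof}

Two observations relate this result to \cite{Han16}.
\begin{itemize}
\item Formula \eqref{eq:static} is exact for the delays \eqref{eq:delay}. Theorems~2 and~3 of \cite{Han16} are the same formulae with the unit vector $\q(\phi_j+\theta_{jk})$ in place of $\q_j+\theta_{jk}\n_j$. The two vectors differ by $O(\theta_{jk}^2)$, and the proof in \cite{Han16} identifies them under its far-field assumption.
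\item The distance and direction parts are the two terms in the variance of a product. The first comes from the spread of $Z$ over the band, and the second from the spread of $H_j$ over the array.
\end{itemize}

\section{Localization Accuracy in the Dynamic Scenario}\label{sec:dynamic}
For a moving agent, $H_j$ depends on $T$ and is no longer independent of $Z$. The narrowband form of the EFIM uses the following conditions from \cite{Han16}, the first of which places the carrier at the centroid of the spectrum.

\begin{assumption}[Centered Spectrum and Balanced Phase]\label{as:bal}
We have $\gamma=0$ and $\Im\int fS_0^*S_0'\,df=0$. The second condition says that $\int f|S_0|^2(\arg S_0)'\,df=0$.
\end{assumption}

We call the reference \emph{centered} if $\p$ is the centroid of the antennas and $t_0=\E T$.

\subsection{Case with Known Orientation and Velocity}
Let $W_j=\theta_{jK}-\omega_j(T-t_0)$ be the visual angle of the moving antenna. Since $K$ and $T$ are independent,
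\begin{equation}\label{eq:W}
\Var W_j=\frac{G(\phi_j-\psi)}{D_j^2}+\omega_j^2\trms^2 .
\end{equation}

\begin{theorem}[Moving EFIM]\label{thm:dyn}
If $\psi$, $\psid$, and $v$ are known, then
\begin{equation}\label{eq:exact}
\Je=\sum_{j\in\NL}\Lambda_j\Big[\Var(Z)\,\g(\q_j)+\Var(W_jZ)\,\g(\n_j)
+\Re\Cov(Z,W_jZ)\,(\q_j\n_j^\T+\n_j\q_j^\T)\Big].
\end{equation}
Suppose also that Assumption~\ref{as:bal} holds, and let
\begin{equation}\label{eq:hat}
\widehat{\mathbf J}=\sum_{j\in\NL}\Lambda_j\bigg[\beta^2\Jr(\phi_j)
+\fc^2\Big(\frac{G(\phi_j-\psi)}{D_j^2}+\omega_j^2\trms^2\Big)\Jr\Big(\phi_j+\frac\pi2\Big)\bigg].
\end{equation}
Then
\begin{equation}\label{eq:sandwich}
(1-\epsilon)^2\,\widehat{\mathbf J}\preceq\Je\preceq(1+\epsilon)^2\,\widehat{\mathbf J}
\end{equation}
for every $\epsilon\in[0,1]$ such that $B^2\,\E W_j^2\le\epsilon^2\fc^2\Var W_j$ for all $j\in\NL$. In particular, $\epsilon=B/\fc$ is admissible for a centered reference. For any reference, \eqref{eq:sandwich} holds with $\epsilon=B/\fc$ once $\Jr(\phi_j)$ in \eqref{eq:hat} is replaced by $\g(\q_j+(\E W_j)\n_j)$.
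\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{pf:dyn}.
\end{IEEEproof}

Equations \eqref{eq:exact} and \eqref{eq:hat} correspond to the two assertions of \cite[Thm.~4]{Han16}.\footnote{The exact coefficients in \cite{Han16} are computed with only the phase eliminated, and with the opposite sign of $\omega_j$. Eliminating the unknown amplitude as well lowers the coefficient of $\g(\n_j)$ by $\Lambda_j\omega_j^2/16\pi^2$. Neither point affects \eqref{eq:hat}.} The real and synthetic apertures add because the variances in \eqref{eq:W} do.

\begin{remark}
The relative error stated in \cite{Han16} is $(1+3.17B/\fc)^2-1$. For $\sqrt{10}\,B\le\fc$, Theorem~\ref{thm:dyn} gives this bound whenever $|\E W_j|\le3\sigma(W_j)$ for all $j$, since $\sqrt{10}<3.17$. A relative bound for \eqref{eq:hat} needs some condition on the reference. With one anchor and one motionless antenna for which $\theta_{j1}\ne0$, the matrices $\Je$ and $\widehat{\mathbf J}$ have rank one and different ranges.
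\end{remark}

\subsection{Case with Unknown Orientation and Velocity}
The biases cannot in general cancel a variation of $\psi-\psid$ or of $v$, so we now keep only the LOS anchors.

\begin{corollary}\label{cor:un}
Let Assumption~\ref{as:bal} hold, and let any of $\psi,\psid,v$ be unknown. Then \eqref{eq:sandwich} holds with $\epsilon=B/\fc$, where $\widehat{\mathbf J}$ is now defined by
\[
\dot{\bm\eta}^\T\widehat{\mathbf J}\,\dot{\bm\eta}=\sum_{j\in\NL}\Lambda_j\bigg[\beta^2(\E H_j)^2
+\fc^2\frac{G(\phi_j-\psi)}{D_j^2}\,y_j^2+\fc^2\trms^2\,z_j^2\bigg].
\]
\end{corollary}
\begin{IEEEproof}
See Appendix~\ref{pf:dyn}.
\end{IEEEproof}

For a centered reference, $\E H_j=\q_j^\T\x$, and these are the matrices of \cite[Thms.~5 and~6]{Han16}.

\section{Effects of Multipath on Localization}\label{sec:multi}
We now let a LOS anchor have several paths, with $\psi,\psid,v$ known. Let $Q_j^{(1)}(\x)$ be the value \eqref{eq:identity} for the direct path alone. The claim in \cite{Han16} is that $Q_j=(1-\chi_j)Q_j^{(1)}$ for a constant $\chi_j\in[0,1]$.

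Let $\bm\mu^{(l)}\in L^2(\mathbb R)^{\Na}$ collect the $l$-th terms of \eqref{eq:mean} over the antennas. Orthogonality refers to the real part of the usual inner product. Two paths are \emph{resolved} if all parameter derivatives of one are orthogonal to all those of the other.

\subsection{Case with a Common Phase}
In \eqref{eq:mean} the amplitudes are real and all paths share $\xi_j$. The later paths therefore help to estimate $\xi_j$, which makes the carrier of the direct path useful for ranging.

\begin{theorem}[Common-phase EFIM]\label{thm:common}
If the agent is static and the paths of anchor $j$ are pairwise resolved, then
\[
Q_j(\x)=Q_j^{(1)}(\x)+\Lambda_j\frac{\nu_j}{1+\nu_j}(\E Z)^2(\E H_j)^2,\qquad
\nu_j=\frac{\Var Z}{\E|Z|^2}\sum_{l\ge2}\bigg(\frac{\alpha_j^{(l)}}{\alpha_j^{(1)}}\bigg)^2 .
\]
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{pf:common}.
\end{IEEEproof}

\begin{example}\label{ex:false}
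Let $R(t)=\big(\sin(\pi Bt/2)/(\pi Bt/2)\big)^4$, and let $S_0$ be the nonnegative square root of the Fourier transform of $R$. Then $S_0$ is even, real, and supported in $[-B,B]$, and Assumption~\ref{as:bal} holds. Take two paths of equal amplitude, with $\gamma_j^{(2)}=0$ and $b_j^{(2)}=2c/B$. The inner products between their derivatives are linear combinations of $R$, $R'$, and $R''$ at $\pm2/B$. These values vanish, so the paths are resolved. For $\x=\q_j$ we have $H_j=1$, and Theorem~\ref{thm:common} gives
\[
Q_j(\q_j)=\Na\lambda_j\beta^2\Big(1+\frac{\fc^2}{\fc^2+2\beta^2}\Big).
\]
For every $\chi_j\in[0,1]$, Theorem~2 of \cite{Han16} gives at most $\Na\lambda_j\beta^2$, and so does Theorem~4 at $v=0$. The true value tends to twice this bound as $B/\fc\to0$.
\end{example}

\subsection{Case with Separate Phases}
Multipath can only reduce the information if each path has its own unknown phase, as in \cite{Kak19}. In that model, let $\mathcal U$ be the real span of the derivatives of the paths $l\ge2$ with respect to their amplitudes, phases, and biases. Let $P$ be the orthogonal projection onto the complement of $\mathbb C\bm\mu^{(1)}$, and let $\mathbf e(\x)=P\dot{\bm\mu}^{(1)}$. Define $\chi_j(\x)\in[0,1]$ as the squared cosine of the angle between $\mathbf e(\x)$ and $P\mathcal U$, or as zero if either is trivial.

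\begin{theorem}[Separate-phase EFIM]\label{thm:sep}
With separate phases, for a static or moving agent and any configuration of paths,
\begin{equation}\label{eq:sep}
Q_j(\x)=\big(1-\chi_j(\x)\big)\,Q_j^{(1)}(\x).
\end{equation}
If the direct path is resolved from the others, then $\chi_j=0$. For a static agent with one antenna, $\chi_j$ may be taken constant. With a common phase, the right side of \eqref{eq:sep} is a lower bound on $Q_j(\x)$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{pf:sep}.
\end{IEEEproof}

Thus Theorems~\ref{thm:static} and~\ref{thm:dyn} extend to arbitrary multipath with separate phases, each anchor's quadratic form being multiplied by $1-\chi_j(\x)$. For an array, the dependence on $\x$ cannot be removed: Appendix~\ref{pf:sep} gives a two-path channel with $\chi_j(\n_j)=0<\chi_j(\q_j)$.

\section{Conclusion}\label{sec:concl}
We showed that the localization information in a direct path with unknown amplitude and phase is a variance. The static formula of \cite{Han16} is then the rule for the variance of a product, and the dynamic formula holds up to a remainder controlled by the bandwidth. Multipath does not act through a scalar loss. It can add information when the paths share a phase, and it causes a direction-dependent loss when they do not.

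\appendices
\section{Derivation of the Static and Moving EFIMs}\label{app:main}
We drop the anchor index throughout the appendices.

\subsection{Proof of Proposition~\ref{prop:var}}\label{pf:var}
We have $\mu_k(t)=\alpha e^{\ii\xi}s(u)$, with $u$ given by \eqref{eq:emit}. Since $\dot D=\q^\T\x$ and $D\dot\phi=\n^\T\x$, the variation of the right side of \eqref{eq:emit} at fixed $u$ is
\[
h_k(u)=\q^\T\x+\theta_k\,y-(u-t_0)\,z ,
\]
and $H=h_K(T)$. Hence \eqref{eq:emit} gives $\dot u=-h_k(u)/(c(1-\delta))$ at fixed $t$, and $dt=(1-\delta)\,du$ at fixed parameters. By the chain rule,
\[
\dot\mu_k=-\frac{\ii2\pi\alpha e^{\ii\xi}}{c(1-\delta)}\,s(u)\bigg[h_k(u)\frac{s'(u)}{\ii2\pi s(u)}-w\bigg],
\qquad w=\frac{c(1-\delta)}{2\pi}\Big(\dot\xi-\ii\frac{\dot\alpha}{\alpha}\Big).
\]
Taking the squared modulus, integrating, and summing over $k$ yields
\begin{equation}\label{eq:energy}
\frac2{N_0}\sum_k\|\dot\mu_k\|^2=\Lambda\,\E|HZ-w|^2 .
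\end{equation}
As $\dot\xi$ and $\dot\alpha$ range over $\mathbb R$, the number $w$ ranges over $\mathbb C$. By \eqref{eq:var}, the minimum of \eqref{eq:energy} is $\Lambda\Var(HZ)$.

\subsection{Proof of Theorem~\ref{thm:static}}\label{pf:static}
Here $z=\delta=0$, so $H=\q^\T\x+\theta_Ky$ is independent of $Z$. Therefore
\[
\Var(HZ)=\E H^2\,\E|Z|^2-(\E H)^2|\E Z|^2=\E H^2\,\Var Z+|\E Z|^2\Var H .
\]
Substitute \eqref{eq:Zmom}, $\Na\E H^2=\sum_k(\q^\T\x+\theta_ky)^2$, and $\Var H=y^2G/D^2$ from \eqref{eq:G}. Since $y=\n^\T\x-D\dot\psi$, summing over the LOS anchors gives both assertions.

\subsection{Proof of Theorem~\ref{thm:dyn} and Corollary~\ref{cor:un}}\label{pf:dyn}
For known $\psi,\psid,v$ we have $H=\q^\T\x+W\n^\T\x$, and expanding $\Var(HZ)$ gives \eqref{eq:exact}.

Now let Assumption~\ref{as:bal} hold. Take $a\in\mathbb R$ and $V=V_K(T)$, where the $V_k$ are real affine functions with a common slope $-z$. We claim that
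\begin{equation}\label{eq:key}
\big|\sigma\big((a+V)Z\big)-\rho\big|\le B\sqrt{\E V^2},\qquad \rho^2\triangleq\beta^2a^2+\fc^2\Var V .
\end{equation}
Write
\[
(a+V)Z=a\fc+(aF+\fc V)+VF .
\]
By the triangle inequality for $\sigma$, it suffices to show that $\sigma(aF+\fc V)=\rho$ and $\sigma(VF)\le B\sqrt{\E V^2}$.

\subsubsection{Main term}
Since $\E F=0$ and $K$ is independent of $T$, we have $\Var F=\beta^2$ and $\Cov(V,F)=-z\,\E[TF]$. By Parseval's identity and the balanced phase,
\[
\Re\,\E[TF]=\frac1{\mathcal E}\,\Re\int(ts_0)^*\frac{s_0'}{\ii2\pi}\,dt
=-\frac1{2\pi\mathcal E}\,\Im\int fS_0^*S_0'\,df=0 .
\]
Hence $\Var(aF+\fc V)=\rho^2$.

\subsubsection{Remainder}
The function $V_ks_0$ is bandlimited to $[-B,B]$, so $\|(V_ks_0)'\|\le2\pi B\|V_ks_0\|$ by Parseval's identity. Also $(V_ks_0)'=V_ks_0'-zs_0$. Choosing $w=z/(\ii2\pi)$ in \eqref{eq:var} gives
\[
\Var(VF)\le\E\Big|VF-\frac z{\ii2\pi}\Big|^2
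=\frac1{\Na\mathcal E}\sum_k\frac{\|(V_ks_0)'\|^2}{4\pi^2}\le B^2\,\E V^2 .
\]
This proves \eqref{eq:key}.

Apply \eqref{eq:key} with $a=\q^\T\x$ and $V=W\n^\T\x$. By \eqref{eq:W}, $\Lambda\rho^2$ is this anchor's term in $\x^\T\widehat{\mathbf J}\x$. By the hypothesis on $\epsilon$, we have $B^2\E V^2\le\epsilon^2\fc^2\Var V\le\epsilon^2\rho^2$. Thus $(1-\epsilon)\rho\le\sigma(HZ)\le(1+\epsilon)\rho$. Squaring, multiplying by $\Lambda$, and summing over the anchors proves \eqref{eq:sandwich}. For a centered reference, $\E W=0$, so $\epsilon=B/\fc$ is admissible.

For the last assertion of the theorem and for the corollary, take instead $a=\E H$ and $V=H-\E H$. Then $\E V^2=\Var V=y^2G/D^2+\trms^2z^2$, and the same argument applies with $\epsilon=B/\fc$.

\section{Proof of the Multipath Results}
As for an NLOS anchor, the effect of $\x$ on each path $l\ge2$ can be absorbed into the variations of its biases.

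\subsection{Proof of Theorem~\ref{thm:common}}\label{pf:common}
For resolved paths, the energy in \eqref{eq:min} is a sum over the paths of terms of the form \eqref{eq:energy}. The numbers $w_l$ have the common real part $\zeta=c\dot\xi/2\pi$ and free imaginary parts. Since $\E Z$ is real, and each path-length variation is real and independent of $Z$, it is optimal to take $w_l=\zeta$.

The direct path then contributes $\Lambda[\Var(HZ)+(\E Z\,\E H-\zeta)^2]$. For a later path whose length at a given antenna varies by $h\in\mathbb R$,
\[
\E|hZ-\zeta|^2=h^2\,\E|Z|^2-2h\zeta\,\E Z+\zeta^2\ge\zeta^2\frac{\Var Z}{\E|Z|^2}.
\]
Equality holds at all antennas for $h=\zeta\,\E Z/\E|Z|^2$, which is attained by varying the range bias alone. The later paths therefore contribute $\Lambda\nu\zeta^2$ in total. It remains to use $\min_\zeta[(m-\zeta)^2+\nu\zeta^2]=m^2\nu/(1+\nu)$ with $m=\E Z\,\E H$.

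\subsection{Proof of Theorem~\ref{thm:sep}}\label{pf:sep}
By \eqref{eq:min}, $Q(\x)$ is $2/N_0$ times the squared distance from $\dot{\bm\mu}^{(1)}$ to $\mathbb C\bm\mu^{(1)}+\mathcal U$. This space is the orthogonal sum of $\mathbb C\bm\mu^{(1)}$ and $P\mathcal U$, and $Q^{(1)}(\x)=(2/N_0)\|\mathbf e(\x)\|^2$. Pythagoras' theorem gives \eqref{eq:sep}.

If the direct path is resolved from the others, then $\mathcal U=P\mathcal U$ is orthogonal to $\mathbf e(\x)$, so $\chi=0$. For one static antenna, all $\mathbf e(\x)$ lie on one real line, so the angle is constant. A common phase restricts the minimum in \eqref{eq:min} to a subspace, which gives the lower bound.

Finally, we construct the channel announced after the theorem. Take a static array with $\sum_k\theta_k=0$ and $G(\phi-\psi)>0$, and a signal with $\gamma=0$ and $B<\fc/2$. Add a second path with the same phase, zero angle bias, and excess delay $\Delta$. Let $u_k$ be the emission time of the direct path at antenna $k$. We omit the common factor $e^{\ii\xi}$.

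The vector $\mathbf e(\n)$ is a real multiple of $(\theta_ks'(u_k))_k$. Since $\sum_k\theta_k=0$, it is orthogonal to the amplitude, phase, and range derivatives of the second path. Its inner product with the angle derivative is a multiple of
\[
\int(\fc+f)^2|S_0(f)|^2\cos\big(2\pi(\fc+f)\Delta\big)\,df .
\]
This integral is positive at $\Delta=0$ and negative at $\Delta=1/(2\fc)$. Choose $\Delta$ to be a zero between these points. Then $\chi(\n)=0$.

The vector $\mathbf e(\q)$ is a nonzero multiple of $(s_0'(u_k)e^{\ii2\pi\fc u_k})_k$. Its complex inner product with $\bm\mu^{(2)}$ is a nonzero multiple of $\int f|S_0|^2e^{\ii2\pi f\Delta}df$. This integral has positive imaginary part because $0<2\pi B\Delta<\pi$. Since $\mathcal U$ contains $\mathbb C\bm\mu^{(2)}$, we conclude that $\chi(\q)>0$.

\end{document}
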